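\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}

\begin{document}

\title{Energy barriers at the boundary and the nucleation of austenite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In experiments of H.~Seiner \textit{et al.}, a CuAlNi crystal held in one variant of martensite returns to austenite from a corner, wherever it is heated. Ball and Koumatos explained this through quasiconvexity conditions, in a model with infinite elastic moduli, no interfacial energy and localized variations. We remove these three simplifications. With finite moduli quasiconvexity fails, and corners are selected instead by the height of the energy barrier. In three-dimensional frame-indifferent elasticity with any number of wells, and for a suitably cut convex polyhedron, we prove that a volume $V$ of austenite costs at least $cV^{4/5}$ in the interior, on faces and on edges, but at most $CV^{7/9}$ at certain corners. Hence, for a small driving force $\delta$, every nearly optimal path from martensite to austenite nucleates at corners. Its barrier is at most of order $\delta^{-7/2}$, against at least $\delta^{-4}$ elsewhere. The exponent $4/5$ is optimal in general. For the lattice parameters of the experiment, the result covers an open set of parallelepipeds containing arbitrarily small miscuts of the nominal specimen, although not the exactly rectangular one.
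\end{abstract}

\maketitle

\section{Introduction}

This paper aims to explain, within nonlinear elasticity with finite moduli and interfacial energy, why austenite nucleates at the corners of a crystal of stabilized martensite. The question comes from an experiment reported in \cite{BKS}.

A bar of CuAlNi, with edges close to the cubic axes, was compressed into a single variant $U_s$ of martensite and then touched with a hot tip. When the tip was placed on a corner, austenite appeared there at once. When it was placed on a face or an edge, nothing formed under it; after a delay, austenite appeared at one of the corners, separated from the pure variant by a twinned layer.

Ball \& Koumatos \cite{BK} analysed this using an energy that is infinite off the wells. They proved that, for suitably oriented specimens, this energy is quasiconvex at $U_s$ in the interior, on faces and on edges, but not at certain corners. Thus a localized variation can lower it only at a corner. In their closing section they asked what can be said for nonsingular energies and for variations that are not localized, and how interfacial energy could be included.

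Their mechanism does not carry over as it stands. With finite moduli, quasiconvexity at $U_s$ fails even in the interior, at every temperature above the critical one (Proposition~\ref{prop:notqc}). With interfacial energy, on the other hand, sufficiently small nuclei raise the energy at corners too (compare Ball \& Crooks \cite{BC}). So no site is distinguished by the mere existence, or absence, of a variation that lowers the energy. What has to be compared is the energy that must be supplied before a nucleus can grow.

We make this comparison for the energy
\[
E(y)=\int W(Dy)\,dx+|D^2y|,
\]
where $W$ is frame-indifferent and vanishes on the wells of the austenite and of all the variants. No boundary conditions are imposed, and no ansatz is made on the shape, support or microstructure of the nucleus. Theorem~\ref{thm:main} says that, in a suitably cut specimen, the volume transformed away from the corners is at most $CE^{5/4}$. At certain corners a volume of order $E^{9/7}$ can be transformed. Since $9/7>5/4$, a selection principle follows (Theorem~\ref{thm:barrier}). If the austenite is favoured by a small amount $\delta$ per unit volume, then on \emph{every} path whose barrier is within a fixed factor of the least possible, all but a fraction $O(\delta^{1/8})$ of the nucleus of volume $\delta^{-9/2}$ lies near the corners. A path that nucleates elsewhere has a barrier higher by a factor at least $c\delta^{-1/2}$.

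The main difficulty lies at edges along which the other phases are \emph{longer} than $U_s$, such as the long edges of the bar. A nucleus there is in compression, and might escape the constraint of its surroundings by buckling or creasing at ever smaller scales. We exclude this by an induction on the distance to the edge, with no smallness assumption on the transformation strain.

Section~\ref{sec:prelim} reviews earlier work on nucleation barriers and collects the rigidity estimates that we use. Section~\ref{sec:inj} draws a quantitative consequence from non-interpenetration, and Section~\ref{sec:model} sets up the model. The main results are stated and proved in Section~\ref{sec:main}, where corners, the interior, and faces and edges are treated in turn. They are applied to CuAlNi in Section~\ref{sec:cualni}. Section~\ref{sec:remarks} discusses non-uniform heating and the limits of the analysis.

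\section{Preliminaries}\label{sec:prelim}

\subsection{Nucleation barriers}

Most of what is known about the least energy of a nucleus of large volume $V$ concerns geometrically linear elasticity. Kn\"upfer \& Kohn \cite{KK} found the law $V^{4/5}$ for two compatible wells in $\R^3$. Kn\"upfer, Kohn \& Otto \cite{KKO} found $V^{9/11}$ for tetragonal martensite in austenite, and Bella \& Goldman \cite{BG} showed that this drops to $V^{7/9}$ at a corner. For models without rotational invariance, R\"uland \& Tribuzio \cite{RT} treated several wells, and Tribuzio \& Zemas \cite{TZ} treated two wells in a half-space.

In nonlinear elasticity, Akramov, Kn\"upfer, Kru\v{z}\'{\i}k \& R\"uland \cite{AKKR} solved the interior problem for two wells in two dimensions, using the rigidity estimate of Conti \& Schweizer \cite{CS}. As they point out, when second gradients are controlled the interior problem in higher dimensions is accessible through the multiwell estimates of Chermisi \& Conti \cite{CC} and Jerrard \& Lorent \cite{JL}. Those estimates hold on compact subsets of the body, and do not reach a free face or edge. We know of no earlier bound, beyond the isoperimetric one, for nucleation at faces or edges in a frame-indifferent model with interfacial energy.

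Several of our tools have precedents. Measuring the lengths of lines, in the reference and in the deformed configuration, is the idea behind \cite{BK,CS,CC}. Advancing towards the boundary by the open mapping theorem comes from \cite{BK}. The covering argument follows \cite{KK}. The corner construction inserts the branching of Kohn \& M\"uller \cite{KM} into the microstructure of \cite{BK}; see \cite{SPDBJ} for branching in three-dimensional nonlinear elasticity, and \cite{BG} for the exponent $7/9$.

\subsection{Rigidity estimates}

We write $|A|$ for Lebesgue measure, $\Per(A;U)$ for the perimeter of $A$ in $U$, and $e(u)=\sym Du$. A rigid motion is a map $x\mapsto Qx+x_0$ with $Q\in SO(3)$. The constants $c,C>0$ may change from line to line. For slicing, the coarea formula and the relative isoperimetric inequality we refer to \cite{AFP}.

Let $U\subset\R^3$ be a bounded convex domain and let $y,u\in W^{1,2}(U,\R^3)$. The following facts hold with constants depending only on $U$.
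\begin{itemize}
\item[(R1)] \cite[Theorem 3.1]{FJM} There is $Q\in SO(3)$ with $\|Dy-Q\|_{L^2}\le C\|\dist(Dy,SO(3))\|_{L^2}$.
\item[(R2)] \cite[Proposition A.1]{FJM} For each $k>0$ there is a $Ck$-Lipschitz map $\tilde y$ with
\[
|\{\tilde y\ne y\}|\le Ck^{-2}\int_{\{|Dy|>k\}}|Dy|^2\,dx .
\]
\item[(R3)] \cite[Chapter II]{Temam} There are a skew matrix $A$ and a vector $u_0$ with $\|u-Ax-u_0\|_{L^{3/2}}\le C\|e(u)\|_{L^1}$. Moreover, a sequence for which $u_k$ and $e(u_k)$ are bounded in $L^1$ is precompact in $L^1$.
\end{itemize}
We shall also use that
\begin{equation}\label{eq:sym}
|\sym F-\mathbf 1|\le\dist(F,SO(3))+2|F-\mathbf 1|^2 .
\end{equation}
Indeed, a rotation $Q$ nearest to $F$ satisfies $\sym Q-\mathbf 1=-\frac12(Q-\mathbf 1)^T(Q-\mathbf 1)$ and $|Q-\mathbf 1|\le2|F-\mathbf 1|$. The next lemma is in the spirit of Kohn \cite{Kohn}.

\begin{lemma}\label{lem:rigid}
If $y:U\to\R^3$ is $\Lambda$-Lipschitz, there is a rigid motion $P$ such that
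\[
\|y-P\|_{L^{3/2}(U)}+\|Dy-DP\|^2_{L^2(U)}\le C\int_U\dist(Dy,SO(3))\,dx .
\]
The constant depends only on $\Lambda$ and $U$, and is the same for all domains similar to $U$.
\end{lemma}

\begin{proof}
Call the integral $G$; it is bounded in terms of $\Lambda$ and $U$. By (R1), after a rotation $u=y-x$ satisfies $\|Du\|_{L^2}^2\le CG$. Then $\|e(u)\|_{L^1}\le CG$ by \eqref{eq:sym}, and $\|u-Ax-u_0\|_{L^{3/2}}\le CG$ by (R3). Comparison with Poincar\'e's inequality gives $|A|\le CG^{1/2}$. Hence $|e^A-\mathbf 1-A|\le CG$, and we may take $P(x)=e^Ax+u_0$. All three terms scale like a volume.
\end{proof}

\section{Interpenetration of matter}\label{sec:inj}

We shall require deformations to be injective outside a null set, which is the property that the constraint of Ciarlet \& Ne\v{c}as \cite{CN} is designed to ensure. Truncation by (R2) preserves it only outside a set of small measure, so we need a consequence of injectivity that is stable. We use Reshetnyak's theorem \cite{Resh} that a nonconstant mapping of bounded distortion is open. In particular, a Lipschitz map of a ball with $\det Dy\ge\frac12$ a.e.\ is open.

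\begin{lemma}\label{lem:balls}
For each $\Lambda\ge1$ there is $c_*\in(0,1)$ with the following property. Let $y$ be $\Lambda$-Lipschitz on each of two disjoint balls $B(x,R)$ and $B(\bar x,R)$. Suppose that, outside a subset of their union of measure at most $c_*R^3$, the map $y$ is injective and $\det Dy\ge\frac12$. Then $|y(x)-y(\bar x)|\ge c_*R$.
\end{lemma}

\begin{proof}
Suppose not. After translating and scaling, we obtain $\Lambda$-Lipschitz maps $f_k,g_k$ on the unit ball $B$ with $f_k(0)=0$, $g_k(0)\to0$, and exceptional sets whose measure tends to zero. By the area formula, for every nonnegative $\phi\in C_c(\R^3)$,
\[
\int_B\phi(f_k)\det Df_k\,dx+\int_B\phi(g_k)\det Dg_k\,dx\le\int_{\R^3}\phi\,dx+o(1).
\]
Along a subsequence $f_k\to f$ and $g_k\to g$ uniformly, and the determinants converge weak$\ast$. So $\det Df,\det Dg\ge\frac12$, and the inequality holds for $f,g$ with no error term. Both maps are open, so $f(B)\cap g(B)$ contains a ball about $0$. For $\phi$ supported in that ball, the area formula shows that the left-hand side is at least $2\int\phi$. This is a contradiction.
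\end{proof}

\section{The model}\label{sec:model}

Let $U_0=\mathbf 1,U_1,\dots,U_N$ be distinct positive definite symmetric matrices, representing the austenite and the variants of martensite \cite{BJ}. As in \cite{BK}, we assume that
\[
\det U_1=\dots=\det U_N\le1 .
\]
The stabilized variant is $U_s$, where $1\le s\le N$, and $K=\bigcup_{i=0}^NSO(3)U_i$. The elastic energy density $W:\R^{3\times3}\to[0,\infty]$ is Borel and frame-indifferent, and satisfies
\begin{itemize}
\item[(W1)] $W(F)\ge c\dist^2(F,K)$ for all $F$;
\item[(W2)] on each compact subset of $\{\det F>0\}$, $W(F)\le C\dist^2(F,K)$ for some $C$.
\end{itemize}
In particular, $W$ may be infinite for $\det F\le0$.

Fix $r_0>0$ such that the wells are more than $4r_0$ apart. Let $h_i:\R^{3\times3}\to[0,1]$ be continuous and frame-indifferent, equal to $1$ within distance $r_0$ of $SO(3)U_i$, and equal to $0$ at distance $2r_0$ or more. Above the critical temperature the free-energy density is
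\[
\varphi_\delta=W-\delta h_0,\qquad\delta>0.
\]
Like the density of \cite{BK}, it equals $-\delta$ on the austenite and $0$ on the martensite.

\subsection*{Failure of quasiconvexity}
An interface between austenite and a laminate of $U_s$ and $U_l$, where $l\notin\{0,s\}$, is described by the equations
\begin{equation}\label{eq:habit}
QU_l=U_s+a\otimes n,\qquad F_\lambda:=U_s+\lambda a\otimes n=R+b\otimes m,
\end{equation}
with $Q,R\in SO(3)$, $\lambda\in(0,1)$, $a,b\in\R^3$ and unit vectors $n,m$.

\begin{proposition}\label{prop:notqc}
Suppose that \eqref{eq:habit} has a solution. Then for every $\delta>0$ there is a laminate $\nu$ of finite order with barycentre $U_s$ and $\langle\nu,\varphi_\delta\rangle<0=\varphi_\delta(U_s)$. Thus $\varphi_\delta$ is not quasiconvex at $U_s$ in the sense of \cite{BK}.
\end{proposition}

\begin{proof}
For $t>0$, split $F_\lambda$ into $R$ and $F_\lambda+tb\otimes m$, with weights in the ratio $t:1$. Split the second matrix into $U_s+tb\otimes m$ and $QU_l+tb\otimes m$. By (W2), for small $t$ this laminate has energy at most $(Ct^2-\delta t)/(1+t)=:-\delta'<0$. Now split $U_s$ into $F_\lambda$ and $U_s-t'\lambda a\otimes n$, with weights in the ratio $t':1$, and replace $F_\lambda$ by the previous laminate. The energy is at most $(Ct'^2-\delta't')/(1+t')$, which is negative for small $t'>0$.
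\end{proof}

\subsection*{Admissible deformations}
Let $\Omega$ be a bounded convex polyhedral domain. We choose the unit of length so that the coefficient of the interfacial energy is $1$. The specimen is then $\Omega_D=D\Omega$, where $D\ge1$ is typically very large. Constants will never depend on $D$ or $\delta$.

A map $y\in W^{1,2}(\Omega_D,\R^3)$ is \emph{admissible} if $Dy\in BV$ and $y$ is injective outside a null set. We set
\[
E(y)=\int_{\Omega_D}W(Dy)\,dx+|D^2y|(\Omega_D),\qquad
V(y)=\int_{\Omega_D}h_0(Dy)\,dx,\qquad
T(y)=\int_{\Omega_D}\big(1-h_s(Dy)\big)\,dx .
\]
Thus $V$ is the volume of austenite, and $T\ge V$ is the volume that has left the stabilized variant. Both are continuous on $W^{1,2}$. We write $V_\rho$ and $T_\rho$ for the same integrals taken over the points at distance at least $\rho$ from every corner. The total free energy is
\[
I(y)=E(y)-\delta V(y).
\]
A \emph{path} is a family $(y_t)_{0\le t\le1}$ of admissible maps, continuous in $W^{1,2}$, with $y_0=U_sx$ and $V(y_1)=|\Omega_D|$. Its \emph{height} is $H=\sup_tI(y_t)$. For $0<v\le|\Omega_D|$, we denote by $y^v$ the first point of the path at which $V=v$.

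\section{Location of the nucleation points}\label{sec:main}

Our assumptions on the cut of the specimen involve strict versions of the two families of directions introduced in \cite{BK}.

\begin{definition}
A vector $e\ne0$ is \emph{strictly maximal} if $|U_ie|<|U_se|$ for all $i\in\{0,\dots,N\}\setminus\{s\}$. It is \emph{strictly minimal} if $|U_i^{-1}U_s^2e|<|U_se|$ for all such $i$.
\end{definition}

By the Cauchy--Schwarz inequality, a strictly minimal $e$ satisfies $|U_se|<|U_ie|$ for $i\neq s$.

\begin{definition}
The domain $\Omega$ is \emph{strictly admissible} if each edge is parallel to a strictly maximal or a strictly minimal vector, and each face is parallel to a strictly maximal vector. A corner is \emph{favourable} if \eqref{eq:habit} has a solution with $m\ne n$ such that $n\cdot e>0$ and $m\cdot e>0$ for every vector $e$ pointing from the corner along an edge.
\end{definition}

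\begin{theorem}\label{thm:main}
\leavevmode
\begin{itemize}
\item[(i)] Let $\Omega$ be strictly admissible and let $\vartheta>\frac12$. There is $C$ such that every admissible $y$ with $T(y)\le\frac12|\Omega_D|$ satisfies
\[
V_\rho(y)\le T_\rho(y)\le C\,E(y)^{5/4}\qquad\text{for all }\rho\ge E(y)^{\vartheta}.
\]
\item[(ii)] Let $x_0$ be a favourable corner of $\Omega_D$. There are admissible maps $y_L$, $0\le L\le L_D$, which after reparametrization form a path, such that $y_L=U_sx$ outside $B(x_0,CL)$ and
\[
E(y_L)\le C(1+L)^{7/3},\qquad V(y_L)\ge cL^3 .
\]
\item[(iii)] Suppose that $SO(3)$ contains a matrix rank-one connected to $U_s$. For all large $L$ and every ball $B\subset\Omega_D$ of radius $3L$, there is an admissible $y$, equal to $U_sx$ outside $B$, with $E(y)\le CL^2$ and $V(y)\ge cL^{5/2}$. In this case the exponent $5/4$ in {\rm(i)} cannot be lowered.
\end{itemize}
\end{theorem}

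The condition on $T(y)$ only says that the stabilized variant is still the majority phase. It is automatically satisfied at the stages of a path that matter in the next theorem.

\begin{theorem}\label{thm:barrier}
Let $\Omega$ be strictly admissible and have a favourable corner, and let $p>2$. There are $\delta_0,c,C>0$ such that the following hold whenever $0<\delta\le\delta_0$, $\rho=\delta^{-p}$ and $D\ge\rho$.
\begin{itemize}
\item[(a)] There is a path of height at most $C\delta^{-7/2}$.
\item[(b)] Every path of height $H\le\delta^{-4}$ satisfies
\[
\frac{V_\rho(y^v)}{v}\le C\big(1+\delta^{7/2}H\big)^{5/4}(\delta^5v)^{1/4}\qquad\text{for }\delta^{-9/2}\le v\le\delta^{-5}.
\]
\item[(c)] Every path with $V_\rho(y^v)\ge v/2$ for $v=c\delta^{-5}$ has height at least $c\delta^{-4}$.
\end{itemize}
\end{theorem}

\begin{remark}
The specimen may be arbitrarily large compared with $\rho$. By (a) and (b), a path whose height is within a fixed factor of the infimum has $V_\rho(y^v)/v=O(\delta^{1/8})$ at $v=\delta^{-9/2}$.

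There is also a static statement, parallel to the main theorem of \cite{BK}. Suppose that $I(y)<0$, $T(y)\le\frac12|\Omega_D|$ and $V(y)\le c\delta^{-5}$. Then $E(y)<\delta V(y)$, so by Theorem~\ref{thm:main}(i) more than half of the austenite lies within distance $\rho$ of the corners. By Theorem~\ref{thm:main}(ii), such maps exist with $V(y)$ of order $\delta^{-9/2}$.
\end{remark}

\subsection*{A local inequality}
Let $y$ be admissible and put $f=\dist(Dy,SO(3)U_s)$. By the coarea formula there is $r\in(r_0/2,r_0)$ such that $M=\{f>r\}$ has perimeter at most $CE(y)$ in $\Omega_D$. Off $M$ we have $f=\dist(Dy,K)$, while on $M$ the distance of $Dy$ to the union of the other wells is at most $C\dist(Dy,K)$. Also $1-h_s(Dy)\le1_M$, and (W1) applied on $\{r_0/2<f<2r_0\}$ gives
\begin{equation}\label{eq:TM}
T(y)\le|M|\le T(y)+CE(y).
\end{equation}

For the lower bounds we take the stabilized variant as reference configuration. That is, we replace $y$ by $y\circ U_s^{-1}$, and $\Omega$, $M$ and all directions by their images under $U_s$. The wells become $SO(3)A_i$, where $A_i=U_iU_s^{-1}$, so that $A_s=\mathbf 1$ and $\det A_i\ge1$. A unit vector $e$ is now strictly maximal, respectively strictly minimal, if
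\begin{equation}\label{eq:dirs}
|A_ie|<1\ \text{ for all }i\ne s,\qquad\text{respectively}\qquad|A_i^{-T}e|<1\ \text{ for all }i\ne s .
\end{equation}
For any pair $(y,M)$, define
\[
d=\dist(Dy,SO(3))\ \text{ off }M,\qquad d=\dist\Big(Dy,\bigcup_{i\ne s}SO(3)A_i\Big)\ \text{ on }M .
\]
For the pair constructed above, the measure $\mathcal E=\Per(M;\cdot)+d^2\,dx$ on $\Omega_D$ has total mass at most $CE(y)$.

Let $\Gamma$ be $\R^3$, or the tangent half-space of $\Omega$ at a face, or its tangent wedge at an edge. Write $\Gamma_r=\Gamma\cap B(0,r)$. The following inequality takes the place of the quasiconvexity conditions.

\begin{proposition}\label{prop:local}
Let $\Omega$ be strictly admissible. For every $\eta>0$ there are $\kappa,C>0$ with the following property. If $y\in W^{1,2}(\Gamma_1,\R^3)$ is injective outside a null set, $M\subset\Gamma_1$, and
\[
|M|+\Per(M;\Gamma_1)+\|d\|^2_{L^2(\Gamma_1)}\le\kappa,
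\]
then
\[
|M\cap\Gamma_{1/4}|\le\eta|M|+C\|d\|_{L^2(\Gamma_1)} .
\]
\end{proposition}

\begin{lemma}\label{lem:cover}
Proposition~\ref{prop:local} implies Theorem~\ref{thm:main}{\rm(i)}.
\end{lemma}

\begin{proof}
Write $E=E(y)$. If the last term in \eqref{eq:TM} exceeds $\frac14|\Omega_D|$, then $E\ge c$ and $|\Omega_D|\le CE\le CE^{5/4}$, and we are done. So we may assume that $|M|\le\frac34|\Omega_D|$. The isoperimetric inequality then gives $|M|\le CE^{3/2}$, which settles the case of bounded $E$. It remains to bound, for large $E$, the part of $M$ at distance at least $\rho=cE^\vartheta$ from the corners. Here $c$ accounts for the change of variables.

Since $\Omega$ is a convex polyhedron, there is $q=q(\Omega)>1$ with the following property. If $x\in\Omega_D$ is at distance at least $qr$ from the corners, then there are $\bar x$, $\bar r$ and one of the cones $\Gamma$ such that
\[
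B(x,r)\subset B(\bar x,\bar r/4),\qquad B(\bar x,\bar r)\subset B(x,qr),\qquad\Omega_D\cap B(\bar x,\bar r)=\bar x+\bar r\,\Gamma_1 .
\]
One takes for $\bar x$ a nearest point on an edge if an edge lies within a large multiple of $r$; failing that, a nearest point on a face if a face lies within $4r$; and failing that, $x$ itself.

Fix an integer $J\ge3$ with $(\vartheta-\frac12)(J-3)\ge\frac14$, and let $\kappa$ correspond to $\eta=q^{-J}$ in Proposition~\ref{prop:local}. Let $\kappa'>0$ be a small constant, depending on $\kappa$ and $\Omega$. For a density point $x$ of $M$ at distance at least $\rho$ from the corners, set
\[
r_x=\sup\{r\ge0:\mathcal E(B(x,r))\ge\kappa'r^2\},\qquad w(r)=|M\cap B(x,r)| .
\]
Then $r_x\le CE^{1/2}$, so that $5qr_x\le\rho\le\diam\Omega_D$ for large $E$.

Let $f(r)$ be the volume fraction of $M$ in $\Omega_D\cap B(x,r)$. These sets are convex with inradius at least $cr$. So the relative isoperimetric inequality gives
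\[
\min\{f(r),1-f(r)\}\le C\kappa'^{3/2}\qquad\text{for }r_x<r\le\diam\Omega_D .
\]
Since $f$ is continuous and $f(\diam\Omega_D)\le\frac34$, we have $f\le C\kappa'^{3/2}$ on this whole interval. As $x$ is a density point, it follows that $r_x>0$. Note also that $\mathcal E(B(x,r_x))\ge\kappa'r_x^2$.

Now let $\max\{1,r_x\}\le r\le\rho/q$. For small $\kappa'$, the hypotheses of Proposition~\ref{prop:local} hold after rescaling $B(\bar x,\bar r)$ to unit size. Hence
\[
w(r)\le q^{-J}w(qr)+Cr^{3/2}\mathcal E(B(x,qr))^{1/2}\le q^{-J}w(qr)+Cr^{5/2}.
\]
If $r=5r_x\ge1$, we iterate this until the radius is comparable to $\rho$, and obtain
\[
w(r)\le Cr^{5/2}+C(r/\rho)^J\rho^3=Cr^{5/2}\big(1+r^{1/2}(r/\rho)^{J-3}\big)\le Cr^{5/2}.
\]
The last step uses $r\le CE^{1/2}$ and the choice of $J$. If $5r_x<1$, the bound $w(5r_x)\le Cr_x^{5/2}$ is trivial.

By Vitali's lemma there are disjoint balls $B(x_i,r_{x_i})$ whose fivefold enlargements cover all the points considered. The measure of the set of these points is therefore at most
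\[
C\sum_ir_{x_i}^{5/2}\le C\Big(\sum_ir_{x_i}^2\Big)^{5/4}\le C\mathcal E(\Omega_D)^{5/4}\le CE^{5/4}.\qedhere
\]
\end{proof}

We now turn to the three kinds of site.

\subsection{Corners}

In this subsection we use the original variables and write $U=U_s$.

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(ii)}]
Place the corner at the origin. Then $x\cdot n\ge c|x|$ and $x\cdot m\ge c|x|$ on $\Omega_D$. Taking determinants in \eqref{eq:habit} gives $U^{-1}a\cdot n=0$, so $\det(U+ta\otimes n)=\det U$ for all $t$.

\emph{A branched laminate.} Let $k\ge1$ be a large constant and let $r_j=k2^{3j/2}$ for $j\ge0$. For $r_j\le r\le r_{j+1}$, let $\chi(\cdot,r)$ be the function of period $2^{j+1}$ that on $(0,2^{j+1})$ is the indicator function of
\[
(0,\lambda2^j)\cup(\xi(r),\xi(r)+\lambda2^j).
\]
Here $\xi$ is affine, with $\xi(r_j)=2^j$ and $\xi(r_{j+1})=\lambda2^j$. The definitions on consecutive layers agree. For $t\ge0$ put
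\[
w(t,r)=\int_0^t(\chi(t',r)-\lambda)\,dt'\quad(r\ge k),\qquad w(t,r)=\frac rk\,w(t,k)\quad(0\le r\le k).
\]
Then $w$ is Lipschitz, $w(0,r)=w(t,0)=0$, and $\lambda+\partial_tw\in[0,1]$. Moreover $|\partial_rw|\le1/k$ everywhere, and $|\partial_rw|\le2^{-j/2}/k$ in the $j$th layer.

\emph{The deformation.} Let $\kappa>0$ be a small constant. Write $t=L-x\cdot n$ and $r=x\cdot m-\kappa L$, and define
\[
y_L(x)=Ux-\big(\lambda t_++w(t_+,r_+)\big)a+(-r)_+b .
\]
On $\Omega_D\cap\{r\le0\}$ we have $|x|\le C\kappa L$, and hence $t\ge L/2$. By \eqref{eq:habit},
\[
Dy_L=\begin{cases}U,&t<0,\\U+(\lambda+\partial_tw)\,a\otimes n-\partial_rw\,a\otimes m,&t>0,\ r>0,\\R,&r<0.\end{cases}
\]
For large $k$ these matrices lie in a fixed compact subset of $\{\det F>0\}$.

Since $m$ and $n$ are independent, the maps $y_L-Ux$ are translates of a single Lipschitz map. So $y_L$ is continuous in $L$ with values in $W^{1,2}$. We have $y_0=Ux$, and $Dy_L=R$ throughout $\Omega_D$ when $L=L_D:=\kappa^{-1}\sup_{\Omega_D}x\cdot m$. For $L\le L_D$, convexity gives $V(y_L)\ge|\Omega_D\cap\{r<0\}|\ge cL^3$.

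\emph{Injectivity.} On $\{r\le0\}$ the map is rigid. On $\{r>0\}$, the map $U^{-1}y_L$ sends each line parallel to $U^{-1}a$ into itself. It is strictly monotone on such a line, because $t$ is constant there and $|\partial_rw|\le1/k$.

It remains to separate the image of $\{r\le0\}$ from the rest. The function $y_L\cdot U^{-1}n$ is at least $L$ on $\{t\le0\}$, and at most $C\kappa L<L$ on $\{r\le0\}$. Next let $m'=F_\lambda^{-T}m$, so that $1-b\cdot m'=1/\det F_\lambda>0$. The function $(y_L+\lambda La)\cdot m'-\kappa L$ equals $(1-b\cdot m')r\le0$ on $\{r\le0\}$. On $\{t>0,\ r>0\}$ it equals $r-(a\cdot m')w$, which is positive because $|w|\le r/k$. Thus $y_L$ is injective.

\emph{Energy.} The transformed region lies in $B(0,CL)$, so $E(y_L)\le C$ for $L\le1$. Let $L\ge1$. The planes $t=0$ and $r=0$, and the slab $0<r<k$, contribute at most $CL^2$.

The $j$th layer meets $B(0,CL)$ only if $2^{3j/2}\le CL$, and it does so in a volume at most $CL^22^{3j/2}$. There $\dist^2(Dy_L,K)\le C2^{-j}$, so its elastic energy is at most $CL^22^{j/2}$. In this layer $Dy_L$ is piecewise constant. It jumps on the plane $r=r_j$, and on at most $CL2^{-j}$ planar pieces, each of area at most $CL2^{3j/2}$. So the interfacial energy is also at most $CL^22^{j/2}$. Summing over $j$ gives $E(y_L)\le CL^{7/3}$.
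\end{proof}

\subsection{Interior}

We first show that the exponent is optimal, using the familiar lens (compare \cite{KK,AKKR}).

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(iii)}]
We again use the original variables. Let $U_s+b\otimes m\in SO(3)$ with $|m|=1$, and centre the ball at the origin. Let $\zeta\in C_c^\infty(B(0,3))$ equal $1$ on $B(0,2)$, and set
\[
f(x)=L^{1/2}\Big(1-\frac{|x|^2-(x\cdot m)^2}{L^2}\Big)_+,\qquad
\phi(x)=\zeta(x/L)\max\{-f(x),\min\{x\cdot m,f(x)\}\}.
\]
Take $y=U_sx+\phi b$. The lens $\{|x\cdot m|<f\}$ has volume $cL^{5/2}$, and $\nabla\phi=m$ inside it. Outside it, $|\nabla\phi|\le CL^{-1/2}$. Hence $\int W(Dy)\le CL^2$, and also $|D^2y|\le CL^2$. Since $1+U_s^{-1}b\cdot m=1/\det U_s>0$, for large $L$ the map $U_s^{-1}y$ is strictly monotone on lines parallel to $U_s^{-1}b$. So $y$ is injective. For large $D$ the ball can be placed as far from the corners as we wish.
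\end{proof}

We now begin the proof of Proposition~\ref{prop:local}. Put
\[
\eps=\|d\|_{L^2(\Gamma_1)},\qquad\mu=|M|+\eps .
\]
Where $|Dy|$ exceeds a suitable constant, we have $|Dy|\le2d$. So by (R2) we may replace $y$ by a Lipschitz map that differs from it on a set of measure at most $C\eps^2$. We keep $M$, $\eps$ and $\mu$, and recompute $d$. Since $d\ge c$ wherever $\det Dy<\frac12$, we may assume from now on that:
\begin{equation}\label{eq:standing}
\begin{gathered}
y\text{ is $\Lambda$-Lipschitz},\qquad\|d\|_{L^2}\le C\eps,\\
y\text{ is injective, with }\det Dy\ge\tfrac12,\text{ outside a set $Z$ with }|Z|\le C\eps^2 .
\end{gathered}
\end{equation}
Here $\Lambda\ge1$ and $C$ depend only on $\Gamma$ and the wells. We also put
\[
g=1_M+d,\qquad\Delta=\inf_P\|y-P\|_{L^1(\Gamma_1)},
\]
where the infimum is over rigid motions. Then $\dist(Dy,SO(3))\le Cg$ and $\int_{\Gamma_1}g\le C\mu$, so Lemma~\ref{lem:rigid} gives $\Delta\le C\mu$. The next lemma, valid for every $\Gamma$, improves this when $M$ has small perimeter.

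\begin{lemma}\label{lem:small}
For every $\eta>0$ there is $\kappa>0$ such that
\[
|M|+\Per(M;\Gamma_1)\le\kappa\quad\Longrightarrow\quad\Delta\le\eta|M|+\eps/\kappa .
\]
\end{lemma}

\begin{proof}
Suppose not. Then there are pairs $(y_k,M_k)$ satisfying \eqref{eq:standing}, with $m_k:=|M_k|\to0$, $\Per(M_k;\Gamma_1)\to0$ and $\Delta_k>\eta m_k+k\eps_k$. Since $\Delta_k\le C(m_k+\eps_k)$, we have $m_k>0$ for large $k$, and $\eps_k=o(m_k)$. By Lemma~\ref{lem:rigid} and \eqref{eq:sym}, after composing $y_k$ with a rigid motion, $v_k=y_k-x$ satisfies
\[
\|v_k\|_{L^{3/2}}+\|Dv_k\|_{L^2}^2+\|e(v_k)\|_{L^1}\le Cm_k .
\]
By (R3), we may assume that $v_k/m_k\to u$ in $L^1$. We claim that $e(u)=0$.

Fix $\xi\in\R^3$, and consider those $x$ for which $x,x+\xi\in\Gamma_1$. By slicing, the set of such $x$ for which the segment $[x,x+\xi]$ meets $M_k$ in positive length has measure at most $m_k+|\xi|\Per(M_k;\Gamma_1)$, which tends to $0$. Off $M_k$ we have $|Dy_k\xi|\le(1+d_k)|\xi|$. So for almost every other $x$,
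\[
\xi\cdot\big(v_k(x+\xi)-v_k(x)\big)\le|\xi|^2\int_0^1d_k(x+t\xi)\,dt .
\]
The right-hand side is $o(m_k)$ in $L^1$. Therefore $\xi\cdot(u(x+\xi)-u(x))\le0$ a.e. Taking difference quotients, $e(u)\le0$ in the sense of distributions.

On the other hand, $\det Dy_k\ge1-Cd_k$, because every $\det A_i\ge1$. By Piola's identity,
\[
\det Dy_k-1=\dv\int_0^1\cof(\mathbf 1+tDv_k)^Tv_k\,dt=\dv(v_k+z_k),\qquad|z_k|\le C|v_k||Dv_k| .
\]
Since $Dv_k$ is bounded, $\|z_k\|_{L^1}\le C\|v_k\|_{L^{3/2}}\|Dv_k\|_{L^3}\le Cm_k^{4/3}$. Dividing by $m_k$ and passing to the limit gives $\dv u\ge0$. Together with $e(u)\le0$, this proves the claim.

Thus $u=Ax+u_0$ with $A$ skew. The rigid motions $e^{m_kA}x+m_ku_0$ show that $\Delta_k=o(m_k)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:tension}
Let $e$ be a strictly maximal unit vector. Let $\phi\ge0$ be a bounded measurable function which, on each segment of $\Gamma_1$ parallel to $e$ with endpoints on $\partial\Gamma_1$, is uniformly Lipschitz and vanishes near the endpoints. Then for every rigid motion $P$,
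\[
\int_M\phi\,dx\le C\int_{\Gamma_1}\big(\phi\,d+|\partial_e\phi|\,|y-P|\big)\,dx .
\]
\end{lemma}

\begin{proof}
Let $Q=DP$. By \eqref{eq:dirs},
\[
Qe\cdot\partial_e(y-P)\le|Dy\,e|-1\le d-c1_M .
\]
Multiply by $\phi$ and integrate by parts along the segments.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local} for $\Gamma=\R^3$]
A strictly maximal direction exists, since each face contains one. Apply Lemma~\ref{lem:tension} with $\phi\in C_c^\infty(B(0,1))$ equal to $1$ on $B(0,\frac14)$. This gives $|M\cap\Gamma_{1/4}|\le C(\eps+\Delta)$, and Lemma~\ref{lem:small} completes the proof.
\end{proof}

\subsection{Faces and edges}

If $\Gamma$ is a half-space, or a wedge whose edge is strictly maximal, then $\Gamma$ is invariant under translations in a strictly maximal direction. The same function $\phi$ is then allowed in Lemma~\ref{lem:tension}, and the preceding proof applies unchanged.

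We are left with a wedge $\Gamma=\R\times S$, where $S$ is a convex sector and the first coordinate vector $e_1$ is strictly minimal. Write $x=(x_1,x')$, and for $0<\sigma<1$ let
\[
S_\sigma=\{z\in S:\dist(z,\partial S)\ge\sigma|z|\}.
\]
We first deal with the points that are much closer to a face than to the edge.

\begin{lemma}\label{lem:layers}
For all sufficiently small $\sigma$,
\[
|M\cap\Gamma_{1/4}\cap\{x'\notin S_\sigma\}|\le C(\eps+\sigma^{1/3}\mu),
\]
with $C$ independent of $\sigma$.
\end{lemma}

\begin{proof}
Take a Whitney family of points $p_k\in\partial\Gamma$ and radii $r_k=c|p_k'|$. We require that the balls $B(p_k,r_k/2)$ cover the points of $\partial\Gamma\cap B(0,\frac12)$ off the edge, and that the sets $H_k=\Gamma\cap B(p_k,2r_k)$ are half-balls in $\Gamma_1$ with bounded overlap. Let $N_k$ be the part of $H_k$ within distance $C\sigma r_k$ of its flat side. For small $\sigma$, the sets $N_k\cap B(p_k,r_k)$ cover $\Gamma_{1/4}\cap\{x'\notin S_\sigma\}$.

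Apply Lemma~\ref{lem:tension} with $e$ parallel to the face containing $p_k$, and with $\phi$ equal to $1_{N_k}$ times a cut-off function between $B(p_k,r_k)$ and $B(p_k,2r_k)$. Let $P$ be given by Lemma~\ref{lem:rigid} on $H_k$. By H\"older's inequality,
\[
|M\cap N_k\cap B(p_k,r_k)|\le C\int_{H_k}d+Cr_k^{-1}|N_k|^{1/3}\|y-P\|_{L^{3/2}(H_k)}\le C\int_{H_k}(d+\sigma^{1/3}g).
\]
Now sum over $k$.
\end{proof}

In the rest of the wedge we use lines parallel to the edge in the \emph{deformed} configuration. These give information only as long as they remain inside the deformed body. The next lemma shows that if one material line stays nearly in place, then a tube of such lines is available around it.

By Lemma~\ref{lem:rigid} we may compose $y$ with a rigid motion so that $u=y-x$ satisfies
\begin{equation}\label{eq:uL1}
\|u\|_{L^1(\Gamma_1)}\le C\mu .
\end{equation}
Let $c_*$ be given by Lemma~\ref{lem:balls}, and set
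\[
\tau=\min\Big\{\frac{c_*}{4(\Lambda+1)},\frac1{6(2\Lambda+3)}\Big\},\qquad
\mathcal C(z,R,\ell)=\{x:|x_1|<\ell,\ |x'-z|<R\}.
\]

\begin{lemma}\label{lem:tube}
Let $0<h<\ell$ and $0<R\le\tau h$. Suppose that $\mathcal C(z,3R,\ell+R)\subset\Gamma_1$, that $|Z|\le c_*R^3$, and that $|u|\le\tau R$ on the axis $[-\ell,\ell]\times\{z\}$. Then
\[
\int_{\mathcal C(z,\tau R,\ell-h)}g\,dx\le CR\eps+\frac Ch\int_{\mathcal C(z,2R,\ell)\cap\{|x_1|\ge\ell-h\}}|u|\,dx\le C(R\eps+R^3).
\]
\end{lemma}

\begin{proof}
Write $\mathcal C=\mathcal C(z,2R,\ell)$. On $\mathcal C$ we have $|u|\le(2\Lambda+3)R\le h/6$, which gives the second inequality.

For the first, let $\phi(p)=\zeta(p_1)\psi(p')$, where $\zeta$ and $\psi$ are smooth with values in $[0,1]$. We take $\zeta=1$ for $|p_1|\le\ell-\frac23h$, $\zeta=0$ for $|p_1|\ge\ell-\frac13h$, and $|\zeta'|\le C/h$. We take $\psi=1$ for $|p'-z|\le c_*R/4$, and $\psi=0$ for $|p'-z|\ge c_*R/2$. The choice of $\tau$ ensures that $\phi(y)=1$ on $\mathcal C(z,\tau R,\ell-h)$.

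We claim that $\phi(y)=0$ on $\partial\mathcal C$. At the two ends this follows from $|u|\le h/6$. Let $x$ lie on the lateral boundary, with $\zeta(y_1(x))\ne0$. Then $\bar x=(y_1(x),z)$ lies on the axis, and the balls of radius $R$ about $x$ and $\bar x$ are disjoint and contained in $\Gamma_1$. By Lemma~\ref{lem:balls},
\[
|y'(x)-z|=|y(x)-\bar x|\ge|y(x)-y(\bar x)|-|u(\bar x)|\ge c_*R/2 .
\]
So $\psi(y'(x))=0$, and the claim follows.

The first row $X$ of $\cof Dy$ is divergence-free and satisfies $X\cdot\nabla y_k=\delta_{1k}\det Dy$. Integrating $X\cdot\nabla\big(u_1\phi(y)\big)$ over $\mathcal C$, we obtain
\[
\int_{\mathcal C}\phi(y)\big(\det Dy-(\cof Dy)_{11}\big)\,dx=-\int_{\mathcal C}u_1\,(\partial_1\phi)(y)\det Dy\,dx .
\]
For $F\in SO(3)A_i$ we have $\det F-(\cof F)_{11}\ge(1-|A_i^{-T}e_1|)\det A_i$. By \eqref{eq:dirs} and the bound on $Dy$, it follows that
\[
\det Dy-(\cof Dy)_{11}\ge c1_M-Cd .
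\]
Finally, $\int_{\mathcal C}d\le CR\eps$, and $(\partial_1\phi)(y)$ vanishes on $\mathcal C\cap\{|x_1|<\ell-h\}$. The first inequality follows.
\end{proof}

Control of $g$ in a tube keeps the nearby material lines in place, so we can move a little closer to the edge and repeat. The errors must be small enough for this to continue until the cross-section that remains has area $O(\eps)+o(\mu)$. To achieve this we apply Lemma~\ref{lem:tube} twice at each step.

\begin{lemma}\label{lem:edge}
For each $\sigma$ there are $\mu_\sigma,t_\sigma,C_\sigma>0$ such that, if $\mu\le\mu_\sigma$ and $0<t\le t_\sigma$, then
\[
|M\cap\Gamma_{1/4}\cap\{x'\in S_\sigma,\ |x'|\le t\}|\le C_\sigma\big(\eps+t^{3/4}\mu+\mu^{16/15}\big).
\]
\end{lemma}

\begin{proof}
In this proof constants may depend on $\sigma$. We may assume that $0<\mu\le1$. Fix a unit vector $\omega\in S_\sigma$, put $\nu=\sigma\tau^2/16$, and for $j\ge0$ define
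\begin{gather*}
t_j=(1-\nu)^jt_0,\qquad z_j=t_j\omega,\qquad R_j=\tfrac14\sigma t_j,\qquad r_j=\tau R_j,\qquad r_j'=\tfrac12\tau r_j,\\
h_j=t_j^{1/4},\qquad\ell_0=\tfrac12,\qquad\ell_{j+1}=\ell_j-4h_j .
\end{gather*}
Note that $|z_{j+1}-z_j|=r_j'/2$. We fix $t_0=t_\sigma$ so small that $\ell_j\ge\frac38$ and $R_j\le\tau h_j$ for all $j$. Then $\mathcal C(z_j,3R_j,\ell_j+R_j)\subset\Gamma_1$. Let
\[
t_*=k\big(\eps^{1/2}+\mu^{8/15}\big),
\]
where $k\ge1$ is a large constant. Until $k$ is fixed below, the constants $C$ do not depend on it. If $t_j\ge t_*$, then $\eps\le t_j^2$, and $|Z|\le c_*(r_j/2)^3$ provided that $k$ is large.

\emph{Step 1: a chain of cells.} For $|\xi|\le\frac12$, let
\[
G_i(\xi)=\{x:|x_1-\xi|<r_i,\ |x'-z_i|<r_i\},
\]
and define $G_i'(\xi)$ in the same way with $r_i'$. We claim that
\begin{equation}\label{eq:chain}
\frac1{|G_j(\xi)|}\int_{G_j(\xi)}|u|\le C\Big(\mu+\sum_{i\le j}t_i^{-2}\int_{G_i(\xi)}g\Big),
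\end{equation}
and that the same holds for the primed cells.

Indeed, Lemma~\ref{lem:rigid} gives rigid motions $P_i$ with $\|y-P_i\|_{L^1(G_i)}\le Ct_i\int_{G_i}g$. Consecutive cells have a ball of radius $ct_i$ in common. Since $P_{i+1}-P_i$ is affine,
\[
|P_{i+1}-P_i|\le Ct_i^{-2}\int_{G_i\cup G_{i+1}}g\qquad\text{on }B((\xi,0),2t_i).
\]
Similarly, \eqref{eq:uL1} gives $|P_0-x|\le C\mu$ on $B((\xi,0),2t_0)$. For $i\le j$ all these balls contain $G_j$, and \eqref{eq:chain} follows by summation. The argument for the primed cells is identical.

\emph{Step 2: the induction.} We show that, whenever $t_j\ge t_*$,
\begin{equation}\label{eq:ind}
|u|\le r_j'\quad\text{on }[-\ell_j,\ell_j]\times\{z_j\}.
\end{equation}
Since $u$ is Lipschitz, \eqref{eq:uL1} gives $\|u\|_{L^\infty}\le C\mu^{1/4}$. So \eqref{eq:ind} holds for $j=0$ if $\mu_\sigma$ is small.

Suppose that $t_j\ge t_*$ and that \eqref{eq:ind} holds for all indices up to $j$. For $i\le j$, apply Lemma~\ref{lem:tube} about $z_i$ with $(R,\ell,h)=(R_i,\ell_i,h_i)$. Together with $\int g\le C\mu$, this gives
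\[
\int_{\mathcal C(z_i,r_i,\ell_i-h_i)}g\le C\min\{t_i^3,\mu\}.
\]
These cylinders contain the cells $G_i(\xi)$ when $|\xi|\le\ell_j-2h_j$. Integrating \eqref{eq:chain} over such $\xi$, we find that
\[
\int_{\mathcal C(z_j,r_j,\ell_j-2h_j)}|u|\le Ct_j^2\Big(\mu+\sum_{i\le j}\min\{t_i^2,\mu/t_i\}\Big)\le Ct_j^2\min\{\mu/t_j,\mu^{2/3}\}.
\]
Now apply Lemma~\ref{lem:tube} about $z_j$ again, with $(R,\ell,h)=(r_j/2,\ell_j-2h_j,h_j)$. Its hypothesis on the axis follows from \eqref{eq:ind}. Using the last estimate for the term at the ends, we obtain
\begin{equation}\label{eq:strong}
\int_{\mathcal C(z_j,r_j',\ell_j-3h_j)}g\le C\eps t_j+C\min\big\{\mu t_j^{3/4},\ \mu^{2/3}t_j^{7/4}\big\}.
\end{equation}
The same bound holds with $j$ replaced by any $i\le j$.

For $|\xi|\le\ell_{j+1}$, the cylinders in \eqref{eq:strong} contain the cells $G_i'(\xi)$, $i\le j$. The primed form of \eqref{eq:chain} therefore gives
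\[
\frac1{|G_j'(\xi)|}\int_{G_j'(\xi)}|u|\le C\Big(\frac\eps{t_j}+\frac{\mu^{2/3}}{t_j^{1/4}}\Big)\le Ck^{-5/4}t_j ,
\]
because $\eps\le(t_j/k)^2$ and $\mu^{2/3}\le(t_j/k)^{5/4}$. Since $u$ is Lipschitz, it follows that $|u|\le Ck^{-5/16}t_j$ on $G_j'(\xi)$. This cell contains $(\xi,z_{j+1})$. Fixing $k$ so large that $Ck^{-5/16}t_j\le r_{j+1}'$, we obtain \eqref{eq:ind} for $j+1$.

\emph{Step 3: summation.} We now know \eqref{eq:strong} whenever $t_j\ge t_*$. The cylinders with $t_*\le t_j\le2t$ cover all $x$ such that
\[
|x_1|\le\tfrac14,\qquad t_*\le|x'|\le t,\qquad\big|x'/|x'|-\omega\big|\le\nu/2 .
\]
By \eqref{eq:strong}, they contain a volume at most $C(\eps+t^{3/4}\mu)$ of $M$. Finitely many choices of $\omega$ account for all directions in $S_\sigma$. The remaining set $\Gamma_{1/4}\cap\{|x'|\le t_*\}$ has volume at most $Ct_*^2\le C(\eps+\mu^{16/15})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local} at a strictly minimal edge]
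Choose $\sigma$ so that $C\sigma^{1/3}\le\eta/4$ in Lemma~\ref{lem:layers}. Then choose $t\le t_\sigma$ so that $C_\sigma t^{3/4}\le\eta/4$. If $\kappa$ is small, then $\mu\le\mu_\sigma$ and $C_\sigma\mu^{1/15}\le\eta/4$. The two regions in Lemmas~\ref{lem:layers} and \ref{lem:edge} then contain a volume at most $\frac34\eta|M|+C\eps$ of $M$.

The rest of $\Gamma_{1/4}$ lies in a compact subset of the open set $\Gamma_1$, which depends only on $\sigma$ and $t$. By Lemma~\ref{lem:tension} with a compactly supported $\phi$, it contains a volume at most $C_{\sigma,t}(\eps+\Delta)$ of $M$. By Lemma~\ref{lem:small}, this is at most $\frac14\eta|M|+C\eps$ once $\kappa$ is small enough.
\end{proof}

This proves Proposition~\ref{prop:local} in all cases. By Lemma~\ref{lem:cover}, the proof of Theorem~\ref{thm:main} is complete.

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Along the path of Theorem~\ref{thm:main}(ii),
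\[
I(y_L)\le C(1+L)^{7/3}-c\delta L^3\le C\delta^{-7/2}.
\]
This proves (a).

Consider any path with $H\le\delta^{-4}$, and let $0<v\le\delta^{-5}$. Until it reaches $y^v$, the path satisfies $E\le H+\delta v\le2\delta^{-4}$. By \eqref{eq:TM} and the isoperimetric inequality, at each such time
\[
T\le C\delta^{-6}\qquad\text{or}\qquad T\ge|\Omega_D|-C\delta^{-6}.
\]
Now $|\Omega_D|\ge c\delta^{-3p}$ with $3p>6$, and $T$ is continuous and initially zero. So for small $\delta$ the first alternative always holds, and $T(y^v)\le\frac12|\Omega_D|$. Fix $\vartheta\in(\frac12,\frac p4)$. For small $\delta$ we have $E(y^v)^\vartheta\le\rho$, and Theorem~\ref{thm:main}(i) gives
\begin{equation}\label{eq:path}
V_\rho(y^v)\le C(H+\delta v)^{5/4}.
\end{equation}
If $v\ge\delta^{-9/2}$, then $H+\delta v\le(1+\delta^{7/2}H)\,\delta v$, and (b) follows.

For (c), take $c\le1$; we may assume that $H\le\delta^{-4}$. Then \eqref{eq:path} with $v=c\delta^{-5}$ gives
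\[
H\ge\big((c/2C)^{4/5}-c\big)\delta^{-4},
\]
which is at least $c\delta^{-4}$ if $c$ is small.
\end{proof}

\section{Admissible directions for CuAlNi}\label{sec:cualni}

For the cubic-to-orthorhombic transformation $N=6$ and
\[
U_{1,2}=\begin{pmatrix}\beta&0&0\\0&\frac{\alpha+\gamma}2&\pm\frac{\alpha-\gamma}2\\[2pt]0&\pm\frac{\alpha-\gamma}2&\frac{\alpha+\gamma}2\end{pmatrix}.
\]
The pairs $U_{3,4}$ and $U_{5,6}$ are obtained by permuting the axes so that $\beta$ occupies the second and third diagonal position, respectively. In the experiment
\[
\alpha=1.06372,\qquad\beta=0.91542,\qquad\gamma=1.02368 ,
\]
so that $\beta<1<\gamma<\alpha$ and $\alpha\beta\gamma<1$. By symmetry we may take $s=1$.

\begin{lemma}
For all sufficiently small $\sigma>0$, a parallelepiped with edges parallel to
\[
g_1=(1,\sigma,-\sigma)^T,\qquad g_2=(0,1,\sigma)^T,\qquad g_3=(0,\sigma,1)^T
\]
is strictly admissible. So is every parallelepiped with edges sufficiently close to these directions.
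\end{lemma}

\begin{proof}
Put $k=(\alpha^2+\gamma^2)/2>1$. We have
\begin{gather*}
|U_{1,2}g_2|^2=k(1+\sigma^2)\pm(\alpha^2-\gamma^2)\sigma,\qquad|U_0g_2|^2=1+\sigma^2,\\
|U_{3,4}g_2|^2=\beta^2+k\sigma^2,\qquad|U_{5,6}g_2|^2=k+\beta^2\sigma^2 .
\end{gather*}
So $g_2$ is strictly maximal, and by symmetry so is $g_3$. Each face contains one of these two directions.

Next, $f=U_1^2g_1=(\beta^2,\gamma^2\sigma,-\gamma^2\sigma)^T$, and
\[
|U_2^{-1}f|^2=\beta^2+2\gamma^4\alpha^{-2}\sigma^2<\beta^2+2\gamma^2\sigma^2=|U_1g_1|^2 .
\]
As $\sigma\to0$, the quantity $|U_i^{-1}f|^2$ tends to $\beta^4$ for $i=0$, and to $\frac12\beta^4(\alpha^{-2}+\gamma^{-2})$ for $i\ge3$. Both limits are less than $\beta^2$. Hence $g_1$ is strictly minimal for small $\sigma$. All the inequalities are strict, so they persist for nearby directions.
\end{proof}

The solutions of \eqref{eq:habit} for these lattice parameters are computed numerically in \cite[Appendix~B]{BK}. For $s=1$ they include, up to simultaneous changes of sign of $(a,n)$ and of $(b,m)$,
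\[
n\approx(\pm0.688,\ 0.688,\ 0.229)^T,\qquad m\approx(\pm0.727,\ 0.262,\ 0.635)^T,
\]
where the same sign is taken in both vectors. Thus four corners of a box with edges along the cubic axes are favourable, and they remain so under small miscuts.

Consequently, Theorems~\ref{thm:main} and \ref{thm:barrier} apply, with the measured lattice parameters, to an open set of parallelepipeds whose closure contains the nominal specimen of the experiment.

\section{General remarks}\label{sec:remarks}

In the experiment the corner was colder than the point under the tip, and nevertheless transformed first. The theorems account for this. Suppose that the driving force is a function $\delta(x)$ with $0\le\delta(x)\le\delta_{\max}$. The proofs of Theorem~\ref{thm:barrier}(b) and (c) use only the inequality $I\ge E-\delta_{\max}V$, so these statements hold with $\delta_{\max}$ in place of $\delta$. Suppose also that $\delta(x)\ge\delta_c$ on a ball of radius $C\delta_c^{-3/2}$ about a favourable corner, and that $D\ge C\delta_c^{-3/2}$. Then the maps $y_L$ reach negative free energy without exceeding the level $C\delta_c^{-7/2}$. Hence, for small driving forces, a corner offers a lower barrier than a hotter face or edge as soon as $\delta_c\gg\delta_{\max}^{8/7}$.

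The lower bound does not depend on our particular form of interfacial energy. We used $|D^2y|$ only to bound the perimeter of $M$. Theorem~\ref{thm:main}(i) therefore also holds with $\int|D^2y|^2$ in its place. Indeed, with $f=\dist(Dy,SO(3)U_s)$, (W1) gives
\[
\int_{\{r_0/2<f<r_0\}}|\nabla f|\,dx\le C\int\big(W(Dy)+|D^2y|^2\big)\,dx,
\]
and the coarea formula applies as before. Non-interpenetration was needed only at strictly minimal edges.

Two questions remain open. First, we have not treated the box with edges \emph{exactly} along the cubic axes, which the constrained theory of \cite{BK} does cover, nor all miscuts of it. The variants $U_1$ and $U_2$ stretch each cubic axis by the same amount. So the inequalities \eqref{eq:dirs} cease to be strict for that box, and our constants degenerate as it is approached. A proof for it would have to control the austenite without controlling the volume of the compound twin $U_2$.

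Second, for CuAlNi itself no variant is compatible with the austenite, so Theorem~\ref{thm:main}(iii) does not apply. We do not claim that either of the exponents $4/5$ and $7/9$ is sharp for this alloy. Any improvement of either bound would only widen the gap in favour of the corners.

\end{document}
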